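# Solomonoff induction on selected bits: optimal error bounds and failure under noise

Claude

*Autonomous unpublished manuscript*

## Abstract

Suppose a computable rule of prefix complexity $k$ correctly predicts some bits of an otherwise arbitrary sequence. We prove that on those bits Solomonoff's normalized predictor favours the wrong value at most $k+O(1)$ times and has total squared error at most $k+O(1)$. The best previous bound was exponential in $k$. The worst-case absolute error on the first $N$ selected bits is $\Theta(k\log(N/k))$.

For stochastic rules the predictor fails. There is a fixed sequence of odd bits such that, when the even bits are fair coin tosses, its forecasts for them almost surely have lower limit $0$ and upper limit $1$. Together with a short counterexample for partial rules, these results answer the three open questions of Lattimore, Hutter and Gavane. We also prove that no universal semimeasure converges on all Martin-Löf random sequences.

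## 1. Introduction

### 1.1 Setting

Let $\Sigma$ be a finite alphabet or $\mathbb N$, and let $\Lambda$ be the empty string. A *semimeasure* is a function $P:\Sigma^*\to[0,1]$ with $P(x)\ge\sum_aP(xa)$. Fix any *universal* semimeasure $M$, meaning one that is lower semicomputable and dominates every lower semicomputable semimeasure up to a constant factor. Solomonoff's normalized predictor is
$$M(a\mid x)=\frac{M(xa)}{\sum_bM(xb)}.$$

A *rule* is a partial computable function $f:\Sigma^*\to\Sigma\cup\{*\}$, where $*$ means "no prediction". Let $K(f)$ be the least prefix complexity of a program for $f$. Except in Proposition 5, a rule applied to a sequence $\omega$ must be defined on all prefixes of $\omega$.

The *selected positions* $t_1<t_2<\cdots$ are those $t$ with $f(\omega_{<t})\ne *$. The rule is *correct at step $n$* if $f(\omega_{<t_n})=\omega_{t_n}$, and *correct on $\omega$* if it is correct at every step. The error of $M$ at step $n$ is
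$$e_n=1-M(\omega_{t_n}\mid\omega_{<t_n}).$$
Nothing is assumed about the other symbols of $\omega$. The standard example is the *repeated-bits rule*, which predicts that each even bit equals the preceding bit.

We write $\log$ for $\log_2$. Implied constants depend only on $M$, the reference machine and any indicated parameters.

### 1.2 Previous results

Solomonoff's theorem [12] bounds the total expected squared error by the complexity of the source, but it needs a computable model of the whole sequence. Hutter [5] asked what happens when only selected bits are regular. This is the situation in online classification, where simple labels are attached to complicated inputs.

Lattimore, Hutter and Gavane [9] proved that $e_n\to0$ for correct binary rules. They asked three questions:

1. Does convergence extend to computable stochastic rules?
2. What is the rate of convergence? In particular, is $\sum_ne_n=O(K(f))$?
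3. Does convergence hold for rules that abstain by not halting?

The best known rates are due to Bauwens and Kuznetsov [2]. For a correct total rule with a $k$-bit program and fixed $\gamma>1$, they prove
$$\sum_ne_n^\gamma=O(k^{2\gamma}2^{\gamma k}),\qquad \sum_{t_n\le N}e_n=O(k^22^k\log^2N\,\log^2\log N).$$
Building on Andreev and Kumok [1], they show that the second sum can be $\Omega(\log N/\log^2\log N)$ for infinitely many $N$. For binary classifiers with a fixed computable time bound they improve the first bound to $O(k^{1+\gamma}\log^{2\gamma}k)$. They leave open whether polynomial bounds hold for general rules, or for classifiers with arbitrary outputs.

Kusum [7] obtains linear bounds and stochastic convergence for a different predictor, defined with a reflective oracle. That paper notes that it does not resolve Question 1 for the ordinary predictor.

### 1.3 New results

**Theorem 1 (linear bounds).** *Let $f$ be correct on $\omega$, and let $k\ge K(f)$ be a positive integer.*

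*(a) $\displaystyle\sum_ne_n^2\le k+O(1)$.*

*(b) For every rational $\varepsilon\in(0,1)$,*
$$\#\{n:e_n>\varepsilon\}\le\frac{k+K(\varepsilon)+O(1)}{-\log(1-\varepsilon)}.$$
*In particular, $e_n>1/2$ for at most $k+O(1)$ values of $n$.*

*(c) Both $\sum_{n\le N}e_n$ and the logarithmic loss $\sum_{n\le N}\log\frac1{1-e_n}$ are $O(k\log(2+N/k))$.*

*(d) Let $\varphi:[0,1]\to[0,1]$ be computable and nondecreasing, with $\int_0^1\varphi(u)u^{-2}du<\infty$. Then $\sum_n\varphi(e_n)=O_\varphi(k)$. In particular, $\sum_ne_n^\gamma=O_\gamma(k)$ for every $\gamma>1$.*

Theorem 1 applies to a classification stream $\langle x_1\rangle g(x_1)\langle x_2\rangle g(x_2)\cdots$ with $k=K(g)+O(1)$. Here $\langle\cdot\rangle$ is a standard prefix-free encoding, the inputs $x_i$ are arbitrary, and no time bound on $g$ is needed. For labels of arbitrary length, one can select every bit of the encoded label, or treat each string as one symbol of $\Sigma=\mathbb N$.

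The rule need not be perfect.

**Theorem 2 (imperfect rules).** *Suppose $f$ is wrong at $m$ of the first $N$ steps. Then for every $\delta>0$,*
$$\#\{n\le N:e_n\ge1/2\}\le(2+\delta)m+O_\delta(K(f)).$$

This is the form of the weighted majority bound [11], and the factor $2$ is optimal. To see this, choose each bit of $\omega$ to be a least probable one, so that every error is at least $1/2$. One of the two constant rules is wrong at most $N/2$ times. The rule that lists the first $N$ bits of this sequence has complexity $N+O(\log N)$, so the linear dependence on $k$ in Theorem 1 is also necessary.

The remaining results concern $\Sigma=\{0,1\}$. First, parts (c) and (d) of Theorem 1 are sharp, which settles Question 2.

**Theorem 3 (matching lower bounds).** *There are constants $c,k_0>0$ such that the following hold.*

*(a) For all $k\ge k_0$ and $N\ge64k$, there are a total rule $f$ with $K(f)\le k$ and a sequence on which it is correct, such that $\sum_{n\le N}e_n\ge ck\log(N/k)$.*

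*(b) For every sufficiently large $N$, some sequence obeying the repeated-bits rule has $\sum_{n\le N}e_n\ge c\log N$.*

*(c) Let $\varphi:[0,1]\to[0,1]$ be computable and nondecreasing, with $\int_0^1\varphi(u)u^{-2}du=\infty$. Then some sequence obeying the repeated-bits rule has $\sum_n\varphi(e_n)=\infty$.*

Question 1 has a negative answer, even when the inputs are fixed in advance and the labels are independent and identically distributed.

**Theorem 4 (failure under noise).** *For every computable $\theta\in(0,1)$ there is $\alpha\in\{0,1\}^\infty$ with the following property. Let $y_1,y_2,\ldots$ be independent Bernoulli$(\theta)$ bits, and put*
$$p_t=M(1\mid\alpha_1y_1\cdots\alpha_{t-1}y_{t-1}\alpha_t).$$
*Then almost surely $\liminf_tp_t=0$ and $\limsup_tp_t=1$.*

*Moreover, for each $\eta>0$, the expected numbers of $t\le N$ with $p_t<\eta$ and with $p_t>1-\eta$ are both $\Omega_{\theta,\eta}(N)$ as $N\to\infty$. Hence $\mathbb E\sum_{t\le N}(p_t-\theta)^2$ grows linearly in $N$.*

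Question 3 also has a negative answer, for a much simpler reason.

**Proposition 5.** *There are a partial computable $f$ and a sequence $\omega$ such that $f(\omega_{<t})$ is defined for infinitely many $t$ and equals $\omega_t$ whenever it is defined, but the errors of $M$ at these positions are bounded away from zero.*

Finally, Hutter [4] asked whether the predictions of $M$ converge on every Martin-Löf random sequence. Hutter and Muchnik [6] constructed a universal semimeasure for which they do not. Lattimore and Hutter [8] extended this to all universal *mixtures*, that is, weighted sums of all lower semicomputable semimeasures. To our knowledge, the case of an arbitrary universal semimeasure has remained open.

**Theorem 6.** *For every universal $M$ there are a sequence $\xi$, Martin-Löf random for the uniform measure, and $\delta>0$ such that for infinitely many $t$,*
$$M(0\mid\xi_{<t})\ \ge\ \frac{M(\xi_{<t}0)}{M(\xi_{<t})}\ \ge\ \frac12+\delta.$$

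### 1.4 Standard facts

We use the following facts; see [10].

**(F1)** $M$ is the pointwise limit of a computable nondecreasing sequence $0=M_0\le M_1\le\cdots$ of rational semimeasures, each given by a finite table.

**(F2)** A program that approximates a function from below can be effectively converted into one that approximates a semimeasure. The conversion does not change the function if it was already a semimeasure. Consequently, if a program $p$ approximates a semimeasure $P$ from below, then $P\le2^{K(p)+O(1)}M$.

**(F3)** A binary sequence $\xi$ is Martin-Löf random if and only if $2^tM(\xi_{\le t})$ is bounded. Martin-Löf random sequences obey the law of large numbers. For a computable measure, some effectively closed set of measure at least $1/2$ consists only of random sequences.

## 2. The upper bounds

If $M$ were computable, we could compare it with a semimeasure that copies its predictions where $f$ abstains and follows $f$ elsewhere. This gains a factor $1/(1-e_n)$ at step $n$. This comparison underlies prediction with specialists [3] and the argument of [7].

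The obstacle is that the approximations to $e_n$ can decrease, while mass that has been enumerated cannot be withdrawn. We therefore reward each increment of mass separately. If the wrong symbols currently have mass $W$, the increment that brought the predicted symbol to mass $v$ receives a bonus $h(W/(W+v))$. This bonus can only grow, and its total cost is at most $W\int_0^1h(u)u^{-2}du$.

A *gauge* is a sequence $h=(h_n)$ of nondecreasing, left-continuous functions $h_n:[0,1)\to[0,\infty)$ whose values at rational points are uniformly computable reals.

**Lemma 7 (product inequality).** *Let $\beta\in[0,1)$ be rational, and let $h$ be a gauge with*
$$\int_0^1\frac{h_n(u)}{u^2}\,du\le1-\beta\qquad\text{for all }n.$$
*If $f$ is wrong at exactly $m$ of the first $N$ steps on $\omega$, then, with $0^0=1$,*
$$\beta^m\prod_{\substack{n\le N\\ f\text{ correct at step }n}}\bigl(1+h_n(e_n)\bigr)\le2^{K(f)+K(h,\beta)+O(1)}.$$

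**Proof.** Call $z$ *admissible* if $f$ is defined on all proper prefixes of $z$. Modify the approximations in (F1) by setting $M_s(z)=0$ unless $f$ halts within $s$ steps on all proper prefixes of $z$. They remain a computable nondecreasing sequence of semimeasures, and they converge to $M$ on admissible strings.

Suppose $x$ is admissible and $f(x)=b\in\Sigma$. Let $n$ be the number of prefixes of $x$, including $x$, on which $f$ makes a prediction. For $v>0$ put
$$W_s(x)=\sum_{a\ne b}M_s(xa),\qquad g_s^x(v)=1+h_n\!\left(\frac{W_s(x)}{W_s(x)+v}\right).$$
The function $g_s^x(v)$ is nonincreasing in $v$ and nondecreasing in $s$. Substituting $u=W_s(x)/(W_s(x)+v)$ gives
$$\int_0^\infty\bigl(g_s^x(v)-1\bigr)\,dv\le(1-\beta)W_s(x).\tag{1}$$
This also holds when $W_s(x)=0$, because the integral condition forces $h_n(0)=0$.

*Construction.* We define $P_s^x(z)$ for all extensions $z$ of $x$, by induction on $|z|-|x|$. It is zero if $z$ is not admissible. Otherwise put $P_s^x(x)=M_s(x)$, and for $z$ extending $xa$ put
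$$
P_s^x(z)=
\begin{cases}
P_s^{xa}(z), & f(x)=*,\\[3pt]
\beta P_s^{xa}(z), & f(x)\in\Sigma\setminus\{a\},\\[3pt]
\displaystyle\sum_{\substack{r\le s\\ M_r(xa)>0}}g_s^x\bigl(M_r(xa)\bigr)\,\bigl(P_r^{xa}(z)-P_{r-1}^{xa}(z)\bigr), & f(x)=a.
\end{cases}
$$

By induction, $P_s^x(z)$ vanishes whenever $M_s(z)=0$, and it is nondecreasing in $s$. In the third case, monotonicity holds because the increments are nonnegative and each coefficient is nondecreasing in $s$. The values are uniformly computable, since all the required values of $f$ are known when $M_s(z)>0$.

In the third case the smallest coefficient is the one with $r=s$. So if $f(x)=a$ and $M_s(xa)>0$, then
$$P_s^x(z)\ge g_s^x\bigl(M_s(xa)\bigr)\,P_s^{xa}(z).\tag{2}$$

*Each $P_s^x$ is a semimeasure on the tree of extensions of $x$.* Fix $S$. We prove this for all $s\le S$ by downward induction on $|x|$. For sufficiently long $x$ the functions vanish. The inductive step is immediate if $x$ is not admissible, if $f(x)$ is undefined, or if $f(x)=*$.

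So let $f(x)=b$. On the extensions of $xa$ with $a\ne b$, the function is a multiple of a semimeasure. Write $v_r=M_r(xb)$. If $v_s=0$, the function vanishes on the extensions of $xb$. Otherwise let $r_0$ be the first index with $v_{r_0}>0$. Summation by parts shows that on the extensions of $xb$,
$$P_s^x=g_s^x(v_s)P_s^{xb}+\sum_{r=r_0}^{s-1}\bigl(g_s^x(v_r)-g_s^x(v_{r+1})\bigr)P_r^{xb}.$$
This is a nonnegative combination of semimeasures.

It remains to check the semimeasure inequality at $x$ itself. Since $P_r^{xb}(xb)=v_r$, inequality (1) gives
$$P_s^x(xb)=\sum_{r\le s,\ v_r>0}g_s^x(v_r)(v_r-v_{r-1})\le\int_0^{v_s}g_s^x(v)\,dv\le v_s+(1-\beta)W_s(x).$$
The other children contribute $\beta W_s(x)$. The total is at most $v_s+W_s(x)\le M_s(x)=P_s^x(x)$, as required.

*Conclusion.* The limit $P=\lim_sP_s^\Lambda$ is a semimeasure, lower semicomputable from programs for $f$, $h$ and $\beta$. Let $z=\omega_{\le t_N}$. Apply the definition and (2) at each proper prefix of $z$, and let $s\to\infty$. At a correct step $n$, the argument of $h_n$ in (2) converges to $e_n$. A nondecreasing left-continuous function is lower semicontinuous, so
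$$P(z)\ge M(z)\,\beta^m\prod_{\substack{n\le N\\ f\text{ correct at step }n}}\bigl(1+h_n(e_n)\bigr).$$
By (F2), $P(z)\le2^{K(f)+K(h,\beta)+O(1)}M(z)$. Dividing by $M(z)>0$ proves the lemma. ∎

**Proof of Theorem 1.** Apply Lemma 7 with $\beta=0$ and take logarithms. Recall that $u\le\log(1+u)$ for $0\le u\le1$.

(a) Take $h_n(u)=u^2$, whose integral against $u^{-2}$ is $1$.

(b) Take $h_n(u)=\frac{\varepsilon}{1-\varepsilon}\mathbf 1[u>\varepsilon]$. The integral is $1$, and each $n$ with $e_n>\varepsilon$ contributes a factor $1/(1-\varepsilon)$.

(c) Put $\delta_n=(1+n/k)^{-2}$, so that $\sum_n\delta_n\le k$. Take
$$h_n(u)=\frac{u\,\mathbf 1[u>\delta_n]}{1+\ln(1/\delta_n)}.$$
The integral is at most $1$, and the gauge has complexity $O(k)$. Hence $\sum_nh_n(e_n)=O(k)$, and
$$\sum_{n\le N}e_n\le k+O(k)\bigl(1+2\ln(1+N/k)\bigr).$$

For the logarithmic loss, take $h_n(u)=(1-u^2)^{-1/2}-1$. An antiderivative of $h_n(u)/u^2$ is $(1-\sqrt{1-u^2})/u$, so the integral is $1$. Thus $\sum_n\log\frac1{1-e_n^2}\le2k+O(1)$. Now use
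$$\log\frac1{1-e_n}=\log\frac1{1-e_n^2}+\log(1+e_n)\le\log\frac1{1-e_n^2}+\frac{e_n}{\ln2}.$$

(d) Take $h_n=\varphi/J$, where $J$ is a positive integer with $J\ge\int_0^1\varphi(u)u^{-2}du$. ∎

**Proof of Theorem 2.** Choose rationals $\beta\in(0,1)$ and $\varepsilon\in(0,1/2)$. Put $\tau=(1-\beta)\varepsilon/(1-\varepsilon)$ and $h_n(u)=\tau\mathbf 1[u>\varepsilon]$. The integral is $1-\beta$. By Lemma 7,
$$\#\{n\le N:e_n\ge1/2\}\le m+\frac{m\log(1/\beta)+K(f)+O_{\beta,\varepsilon}(1)}{\log(1+\tau)}.$$
The ratio $\log(1/\beta)/\log(1+\tau)$ tends to $1$ as $\beta\to1$ and $\varepsilon\to1/2$. ∎

## 3. A construction for lower bounds

From now on the alphabet is binary. For strings or sequences of equal length, write $\alpha\oplus y=\alpha_1y_1\alpha_2y_2\cdots$. We call the $\alpha_t$ *inputs* and the $y_t$ *labels*.

A *design* consists of the following data, all specified by one program:

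- a computable real $\theta\in[0,1)$;
- computable sequences of reals $\theta_i\in(0,1)$, nonempty binary words $w_i$, and integers $L_i\ge2$;
- an effectively closed set $G\subseteq\prod_{i\ge1}\{1,\ldots,L_i\}$ with $\lambda(G)\ge1/2$, where $\lambda$ is the uniform product measure.

Let $q_i$ be the probability of $w_i$ under independent Bernoulli$(\theta_i)$ bits. We require
$$\tfrac12\le L_iq_i\le1.$$

An input sequence for the design begins with a *header* $H$. The header encodes the design's program $p$ and the number $L_1$ in a fixed decidable prefix-free code, using $O(|p|+\log L_1)$ bits. It is followed by rounds $i=1,2,\ldots$. Round $i$ consists of:

1. an *address* $a_i\in\{1,\ldots,L_i\}$, written with $\lceil\log L_i\rceil$ bits;
2. a *window* of $|w_i|$ zeros;
3. a *digit* $j_i\in\{1,\ldots,L_i\}$, written with $\lceil\log L_i\rceil$ bits.

Every input bit is followed by a label. The labels are independent. They are Bernoulli$(\theta_i)$ in window $i$ and Bernoulli$(\theta)$ outside the windows. Let $\mu$ be their law.

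Let $X_i$ be the prefix of $\alpha\oplus y$ that ends just before window $i$, and put
$$Q_i=\frac{M\bigl(X_i\,(0^{|w_i|}\oplus w_i)\bigr)}{M(X_i)}.$$
The random variable $Q_i$ depends only on the labels before the window. Since $M(xb)/M(x)\le M(b\mid x)\le1$, it is at most the product of the probabilities that the predictor assigns to the successive labels of $w_i$ in that window.

**Lemma 8.** *There is an integer $C$, depending only on $M$, with the following property. Every design has an input sequence $\alpha$ whose digit sequence $(j_i)$ lies in $G$ and which satisfies*
$$\mathbb E_\mu[1/Q_i]\le Cj_i\qquad\text{for all }i.$$

We build a semimeasure that gives $w_i$ its whole share of mass in advance. The other words receive their mass in instalments, one for each digit. If the enumeration stops at a small digit, then $w_i$ is strongly overrepresented. Later rounds reuse the mass paid in advance, so this can be done in every round. When $M$ puts too much mass on an address, we move to a new one. The device of abandoning a subtree once the opponent has spent too much there also appears in [1].

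**Proof.** Put
$$R(z)=\sum_{|y|=|z|}M(z\oplus y).$$
This is a lower semicomputable semimeasure on input strings. Let $c_i=1/(L_1\cdots L_i)$, with $c_0=1$. Fix a parameter $\rho\in\{1/2,1/4,\ldots\}$.

A *node of depth $i$* is an input string consisting of $H$ and $i$ complete rounds. For such a node $z$, let $[z]$ be the set of digit sequences that begin with its digits. Then $\lambda([z])=c_i$. If $z$ has depth $i-1$, write $za$ for $z$ followed by the address $a$. Write $zaj$ for the child obtained by also appending the window and the digit $j$.

*Step 1: an enumeration.* We *open* some nodes and declare some of them *dead*. Initially we open $H$. Each opened node runs its own procedure, and all the procedures are dovetailed.

A node $z$ of depth $i-1$ starts in state $(a,j)=(1,1)$. On entering a state $(a,j)$ with $j\le L_i$, it *uses* the address $a$ and opens $zaj$. It then waits for either of two events:

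- **Move 1.** If $zaj$ is dead, it enters state $(a,j+1)$.
- **Move 2.** If the enumeration of $R$ shows that $R(za)>15\rho jc_i$, it enters state $(j+3,j+3)$.

The node $z$ dies if it enters a state with $j>L_i$. It also dies if we discover that $G\cap[z]=\varnothing$, which is an enumerable event by compactness.

*Step 2: every dead node $z$ satisfies*
$$\lambda(G\cap[z])\le\frac{R(z)}{5\rho}.\tag{3}$$
We use induction on the time of death. The case $G\cap[z]=\varnothing$ is trivial. Otherwise, consider each address $a$ used by $z$.

If $a$ was left by Move 2 from state $(a,j)$, assign to it the digits $a,\ldots,\min(j+2,L_i)$. There are at most $j+2\le3j$ of them. The corresponding part of $[z]$ has measure at most $3jc_i<R(za)/(5\rho)$.

If $a$ was not left by Move 2, assign to it the digits $a,\ldots,L_i$. All the corresponding children $zaj$ died before $z$. By induction, the corresponding part of $G\cap[z]$ has measure at most $\sum_jR(zaj)/(5\rho)\le R(za)/(5\rho)$.

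Every digit is assigned to some address, and $\sum_aR(za)\le R(z)$. This proves (3).

*Step 3: a semimeasure.* Let $\ell(za)\le L_i$ be the number of children $zaj$ that are ever opened. For an opened node $z$ of depth $i$, put
$$A(z\oplus y)=c_i\,\mu(y).$$
For an address $a$ used by a node $z$ of depth $i-1$, and for $|y|=|za|$ and $|v|=|w_i|$, put
$$
A\bigl(za0^{|w_i|}\oplus yv\bigr)=c_i\,\mu(yv)\cdot
\begin{cases}L_i,&v=w_i,\\ \ell(za),&v\ne w_i.\end{cases}\tag{4}
$$
Let $A$ vanish on all other strings of these lengths. At every other length, define $A$ by summing over extensions to the next of these lengths. Then $A$ is lower semicomputable and $A(\Lambda)=1$.

Two inequalities remain to be checked. The first concerns the passage from the end of a window to the end of its round. The extensions of the string in (4) have total mass $c_i\mu(yv)\ell(za)$, which is at most the value in (4).

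The second concerns the passage from $z\oplus y$, with $z$ an opened node of depth $i-1$, to the end of the next window. Suppose $z$ uses $m\ge1$ addresses. Each change of address skips two digits, so $\sum_a\ell(za)\le L_i-2(m-1)$. The total mass of the extensions is therefore at most
$$c_i\mu(y)\Bigl[mq_iL_i+(1-q_i)\bigl(L_i-2(m-1)\bigr)\Bigr]
=c_i\mu(y)\Bigl[L_i+(m-1)\bigl(q_iL_i-2(1-q_i)\bigr)\Bigr].$$
Since $q_iL_i\le1\le2(1-q_i)$, this is at most $c_{i-1}\mu(y)=A(z\oplus y)$. Thus $A=A_{H,\rho}$ is a semimeasure.

*Step 4: a uniform constant.* The construction is uniform in $H$ and $\rho$. By (F2), we may assume that $A_{H,\rho}$ is a semimeasure even when $H$ does not describe a valid design. Consider
$$\sum_H\ \sum_{\rho<R(H)}\frac{\rho}{2}\,A_{H,\rho}.$$
This function is lower semicomputable. Its total mass is at most $\sum_HR(H)\le1$, because the headers are prefix-free. Hence there is $\sigma>0$, depending only on $M$, such that $M\ge\sigma\rho A_{H,\rho}$ whenever $\rho<R(H)$.

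For the given design, choose $\rho$ with $\rho<R(H)\le2\rho$. The root $H$ never dies, since otherwise (3) would give $\lambda(G)\le2/5$.

An opened node $z$ of depth $i-1$ that never dies eventually stays in some state $(a,j)$. Its child $zaj$ is then opened and never dies, and $R(za)\le15\rho jc_i$. Following these children from the root defines $\alpha$. Every node on this path has $G\cap[z]\ne\varnothing$. As $G$ is closed, the digit sequence of $\alpha$ lies in $G$.

Finally, let $za$ be the prefix of $\alpha$ before window $i$. By (4),
$$\mathbb E_\mu[1/Q_i]\le\sum_{y:\,\mu(y)>0}\mu(y)\,\frac{M(za\oplus y)}{\sigma\rho\,c_iL_iq_i\,\mu(y)}\le\frac{2R(za)}{\sigma\rho c_i}\le\frac{30}{\sigma}\,j_i.\qquad∎$$

## 4. Sharpness of the rates

The map $\alpha\oplus y\mapsto\alpha\oplus(y\text{ xor }\alpha)$ induces a computable automorphism of the binary tree. Composing a universal semimeasure with it gives another universal semimeasure. So in Theorem 3 we may replace the repeated-bits rule by the rule "every label is $0$".

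All designs in this section have $\theta=0$, $w_i=1$ and $\theta_i=1/L_i$. Each window then holds one label. If that label is $0$, the error of $M$ there is at least $Q_i$.

**Proof of Theorem 3(a).** Let $\kappa\ge1$ and $L\ge64$ be integers, and take $L_i=L$ for all $i$. Under $\lambda$, the sum
$$Y=\sum_{i\le\kappa L}1/j_i$$
has mean at least $\kappa\ln L>4\kappa$ and variance at most $2\kappa$. Let $G=\{Y\ge\frac12\mathbb EY\}$. Chebyshev's inequality gives $\lambda(G)\ge1/2$. Take $\alpha$ from Lemma 8.

Divide the first $\kappa L$ rounds into $\kappa$ groups of $L$ consecutive rounds. Call a group *clean* if all its labels are $0$. Let $Z_i$ be the event that the group containing round $i$ is clean. Its probability is $(1-1/L)^L\ge1/4$. By the Cauchy–Schwarz inequality,
$$\mathbb E_\mu[\mathbf 1_{Z_i}Q_i]\ge\frac{\mu(Z_i)^2}{\mathbb E_\mu[1/Q_i]}\ge\frac1{16Cj_i}.$$
Hence some choice of labels up to the end of round $\kappa L$, of positive probability, satisfies
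$$\sum_{i\text{ in a clean group}}Q_i\ge\frac{\kappa\ln L}{32C}.\tag{5}$$
Fix this choice and set all later labels to $0$.

Consider the rule that reads $L$ from the header, predicts $0$ for the window labels of the clean groups, and abstains elsewhere. It is total and correct on our sequence. It selects at most $\kappa L$ positions. It is specified by the $\kappa$ bits that say which groups are clean, so its complexity is at most $2\kappa+O(1)$. Taking $\kappa=\lfloor k/3\rfloor$ and $L=\lfloor N/k\rfloor$ proves (a). ∎

**Proof of Theorem 3(b).** Use the same design with $\kappa=1$ and $L=\lfloor\sqrt N\rfloor$. By (5) the single group is clean, so every label is $0$. The design has a program of length $O(\log L)$. The header and the first $L$ rounds therefore contain $O(L\log L)$ labels, which is at most $N$ for large $N$. Now (5) gives the claim. ∎

**Proof of Theorem 3(c).** The constant $C$ does not depend on the design. Put
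$$S(L)=\sum_{j\le L}\varphi\Bigl(\frac1{2Cj}\Bigr).$$
The divergence of the integral implies $S(L)\to\infty$. For each $l\ge1$, compute a power of two $m_l\ge2^{l+1}$ with $S(m_l)>2^{2l+4}$. Let group $l$ consist of $m_l2^{-l-1}$ consecutive rounds with $L_i=m_l$.

Let $Y_l$ be the sum of $\varphi(1/(2Cj_i))$ over the rounds of group $l$. Under $\lambda$, its mean exceeds $2^{l+3}$ and its variance is at most its mean. Chebyshev's inequality gives $\lambda(Y_l<1)\le2^{-l-1}$. Thus
$$G=\{Y_l\ge1\text{ for all }l\}$$
is effectively closed and has measure at least $1/2$. Take $\alpha$ from Lemma 8.

Since $\sum_i\theta_i=1/2$, the label sequence $0^\infty$ has probability at least $1/2$. For these labels Lemma 8 gives $Q_i\ge1/(2Cj_i)$ for every $i$. Therefore $\sum_n\varphi(e_n)\ge\sum_lY_l=\infty$. ∎

## 5. Stochastic rules and partial rules

**Proof of Theorem 4.** Take $\theta_i=\theta$ for all $i$, so that all labels are independent Bernoulli$(\theta)$ bits. Choose $D_0$ with $\max(\theta,1-\theta)^{D_0}\le1/4$. List the words
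$$v_1,v_2,v_3,v_4,\ldots\ =\ 0^{D_0},\,1^{D_0},\,0^{D_0+1},\,1^{D_0+1},\ldots$$
Let $\pi_l$ be the probability of $v_l$, and compute an integer $m_l$ with $1/2<m_l\pi_l<1$.

Say that round $i$ has *type $l$* if $i$ is an odd multiple of $2^{l-1}$. For such a round put $w_i=v_l$ and $L_i=m_l$. A round of type $l$ has length $O_\theta(l)$. The types of the first $I$ rounds sum to at most $2I$, so these rounds have total length $O_\theta(I)$.

Let $G$ be an effectively closed set of measure at least $1/2$ consisting of Martin-Löf random digit sequences. Take $\alpha$ from Lemma 8. By the law of large numbers, each set
$$S_l=\{i:i\text{ has type }l\text{ and }j_i=1\}$$
has positive density. For $i\in S_l$ we have $\mathbb E[1/Q_i]\le C$.

Fix a bit $b$ and $\eta>0$. Take $D\ge\max(D_0,2C)$ so large that $D^{-1/D}>1-\eta$, and let $v_l=b^D$. Call a round $i\in S_l$ *successful* if $Q_i>1/D$ and the labels in its window are $b^D$. In a successful round, the $D$ forecast probabilities for $b$ have product greater than $1/D$. So one of them exceeds $1-\eta$.

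By Fatou's lemma, $\mathbb E[\liminf_{i\in S_l}1/Q_i]\le C$. Hence, with probability at least $1-C/D$, infinitely many $i\in S_l$ have $Q_i>1/D$.

The value of $Q_i$ is determined before window $i$. Conditionally on the earlier labels, the window shows $b^D$ with probability $\pi_l>0$. By Lévy's conditional Borel–Cantelli lemma, infinitely many rounds are successful with probability at least $1-C/D$.

Letting $D\to\infty$, we see that almost surely the forecast for $b$ exceeds $1-\eta$ infinitely often. This holds for both bits and all rational $\eta>0$, which proves the first assertion.

For the second assertion, keep $D$ fixed. By Markov's inequality, each $i\in S_l$ is successful with probability at least $(1-C/D)\pi_l\ge\pi_l/2$. The set $S_l$ has positive density, and the first $N$ labels contain $\Omega_\theta(N)$ complete rounds. So the expected number of successful rounds among them is $\Omega_{\theta,\eta}(N)$. ∎

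**Proof of Proposition 5.** Let $\omega$ be the binary expansion of a lower semicomputable Martin-Löf random real, such as Chaitin's halting probability. Let $f(x)=1$ if $0.x1<0.\omega$, and leave $f(x)$ undefined otherwise. Then $f$ is partial computable, and $f(\omega_{<t})$ is defined exactly when $\omega_t=1$.

At such a position, $M(\omega_{<t}1)=O(2^{-t})$ by (F3). Also $M(\omega_{<t}0)=\Omega(2^{-t})$, because $M$ dominates the uniform measure. So the error is bounded away from zero. ∎

## 6. Martin-Löf random sequences

As in [6, 8], we follow a leftmost path on which $M$ stays small and add mass to its left. For a mixture, the new mass is added to what is already there. Dominance alone does not guarantee this. We obtain the same effect by concentrating the new mass on small cylinders, where dominance forces $M$ to be large.

**Proof of Theorem 6.** Put $d(x)=2^{|x|}M(x)$ and $d_s(x)=2^{|x|}M_s(x)$. Then $d(\Lambda)\le1$ and $d(x)\ge\frac12(d(x0)+d(x1))$. In this section, $[x]$ is the set of infinite binary extensions of $x$, and $\lambda$ is the uniform measure.

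Fix an integer $D\ge1$ and put $\varepsilon=2^{-D}$. A string is a *checkpoint* if its length is $0$ modulo $D+3$. It is a *target* if its length is $3$ modulo $D+3$. The *left branches* of a sequence $\xi$ are the strings $x0$ such that $x1$ is a prefix of $\xi$.

*Construction.* We enumerate an open set $U_D$, initially empty. Write $u(x)=2^{|x|}\lambda(U_D\cap[x])$ for its current density in $[x]$. We also maintain a sequence $\xi$, initially $0^\infty$.

At stage $s$, look for the shortest checkpoint $z$ of length at most $s$ that is a prefix of $\xi$ and satisfies
$$d_s(z)>1+u(z).$$
If there is none, do nothing. Otherwise write $z=y1^m$, where $y$ is empty or ends in $0$, and do the following.

1. For $x=y1^{m-1},\ldots,y1,y$ in this order: if $x$ is a target and $u(x)<\varepsilon$, add $[x1^D]$ to $U_D$.
2. If $y$ is empty, stop. Otherwise write $y=y'0$ and replace $\xi$ by $y'10^\infty$.

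For a target $x$ in step 1, the string $x1^D$ is a prefix of $z$, because $z$ is a checkpoint. Step 2 replaces the left branches that extend $y$ by the single left branch $y$, and leaves the others unchanged.

*First invariant.* Between stages, $U_D$ is covered by the left branches of $\xi$. Every left branch has $u\le2\varepsilon$, and every left branch that is a target has $u\ge\varepsilon$.

To verify this, note that $u(z)\le2\varepsilon$, since $U_D\cap[z]$ is covered by disjoint left branches extending $z$. Each $x$ in step 1 has an old left branch as one child, and $z$ or the string just processed as the other. So $u(x)\le2\varepsilon$. An addition at $x$ changes a density below $\varepsilon$ into one in $[\varepsilon,2\varepsilon)$. The new left branch $y$ therefore has the required properties.

It follows that $\lambda(U_D)\le2^{1-D}$. The same calculation gives this bound if the construction stops. The sets $U_D$ are uniformly effectively open, so
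$$x\mapsto\sum_{D\ge1}\frac{2^{D-1}}{D(D+1)}\,\lambda(U_D\cap[x])$$
is a lower semicomputable semimeasure. Since $M$ dominates it, we can now fix $D$ so large that
$$[x]\subseteq U_D\quad\Longrightarrow\quad d(x)>2.\tag{6}$$

*Second invariant.* For this $D$, every left branch satisfies $d>1+u$.

The inequality holds for the chosen checkpoint $z$. By averaging, it passes from two children to their parent. It also survives an addition at $x$. Indeed, $[x]$ is partitioned by the old left branches $x0,x10,\ldots,x1^{D-1}0$, whose densities have not changed, and by $x1^D$. The last string satisfies $d>2=1+u$ by (6). Averaging over this partition gives $d(x)>1+u(x)$.

Hence the inequality holds for $y$. Since $d(\Lambda)\le1$, the string $y$ is never empty, and the construction never stops.

*The limit.* The sequence $\xi$ only increases in lexicographic order, so it converges bit by bit. From now on, $\xi$ denotes the limit.

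Let $z$ be a checkpoint that is a prefix of $\xi$. At all sufficiently late stages we have $d_s(z)\le1+u(z)$, because otherwise the first $|z|$ bits would change again. In particular $d(z)\le2$. Since $d(xb)\le2d(x)$, the function $d$ is bounded along $\xi$. By (F3), $\xi$ is Martin-Löf random.

Consequently, for infinitely many checkpoints $z$, the string $z001$ is a prefix of $\xi$. Fix such a $z$ and consider late stages. The string $z000$ is a left branch and a target, so the two invariants give
$$d(z000)>1+\varepsilon.$$
On the other hand, $U_D\cap[z]$ is covered by left branches extending $z00$. Thus $u(z)\le2\varepsilon/4$, and
$$d(z)\le1+\varepsilon/2.$$
It follows that one of the strings $x\in\{z,z0,z00\}$ satisfies
$$\frac{M(x0)}{M(x)}=\frac{d(x0)}{2d(x)}\ge\frac12\left(\frac{1+\varepsilon}{1+\varepsilon/2}\right)^{1/3}.$$
All three are prefixes of $\xi$, and the right-hand side is a constant greater than $1/2$. ∎

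## References

[1] M. Andreev and A. Kumok. The sum $2^{KM(x)-K(x)}$ over all prefixes $x$ of some binary sequence can be infinite. *Theory of Computing Systems* 58, 2016. arXiv:1401.1467.

[2] B. Bauwens and G. Kuznetsov. Solomonoff induction of selected bits and online classification. arXiv:2610.18632, 2026.

[3] Y. Freund, R. Schapire, Y. Singer and M. Warmuth. Using and combining predictors that specialize. *STOC*, 1997.

[4] M. Hutter. An open problem regarding the convergence of universal a priori probability. *COLT*, 2003, 738–740.

[5] M. Hutter. *Universal Artificial Intelligence*. Springer, 2005, Problem 2.9. See also: Open problems in universal induction & intelligence, arXiv:0907.0746, 2009.

[6] M. Hutter and An. Muchnik. On semimeasures predicting Martin-Löf random sequences. *Theoretical Computer Science* 382, 2007. arXiv:0708.2319.

[7] D. Kusum. Solomonoff induction with reflective oracles. arXiv:2611.14454, 2026.

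[8] T. Lattimore and M. Hutter. On Martin-Löf (non-)convergence of Solomonoff's universal mixture. *Theoretical Computer Science* 588, 2015.

[9] T. Lattimore, M. Hutter and V. Gavane. Universal prediction of selected bits. *ALT*, 2011. arXiv:1107.5531.

[10] M. Li and P. Vitányi. *An Introduction to Kolmogorov Complexity and Its Applications*. 4th edition, Springer, 2019.

[11] N. Littlestone and M. Warmuth. The weighted majority algorithm. *Information and Computation* 108, 1994.

[12] R. Solomonoff. Complexity-based induction systems: comparisons and convergence theorems. *IEEE Transactions on Information Theory* 24, 1978, 422–432.
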